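\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{quest}[defin]{Question}
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}

\newcommand{\gen}[1]{\langle #1 \rangle}

\title{Three-Relator Presentations for the Higher Dimensional Thompson Groups $nV$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hennig and Matucci presented Brin's group $nV$ with $2n+4$ generators and $10n^2+10n+10$ relations, and Quick reduced this to two generators and $2n^2+3n+13$ relations. We prove that two generators and three relations suffice for every $n \ge 1$. This includes Thompson's group $V$, for which the previous bound was seven relations. No presentation of $nV$ has fewer than two relations. The same bounds hold for all finitely presented twisted Brin--Thompson groups.
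\end{abstract}

\maketitle

\section{Introduction}

Brin \cite{B1} defined a group $nV$ of homeomorphisms of the power $\mathfrak{C}^n$ of the Cantor set $\mathfrak{C}=\{0,1\}^{\mathbb{N}}$. Its elements are locally given by replacing a finite prefix in each coordinate, and $1V$ is Thompson's group $V$ (see \cite{CFP}). These groups are simple \cite{B3} and finitely presented. Brin \cite{B2} presented $2V$ with $8$ generators and $70$ relations, and Hennig and Matucci \cite[Theorem 25]{HM} presented $nV$ with $2n+4$ generators and $10n^2+10n+10$ relations.

The smallest presentations that we know of in the literature are built from transpositions. Bleak and Quick \cite{BQ} gave one for $V$ with two generators and seven relations. For $n \ge 2$, Quick \cite{Q} gave one for $nV$ with three generators and $2n^2+3n+11$ relations, and one with two generators and $2n^2+3n+13$ relations. He asked whether the number of relations can be made linear in $n$. Both \cite{HM} and \cite{Q} point to the bounded presentations of finite simple groups found by Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL}.

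In this paper we prove that \emph{for every $n\ge1$ the group $nV$ has a presentation with two generators and three relations} (Theorem \ref{thm:main}). It has the form
\[
nV=\gen{\,x,a \mid a=\zeta w,\ \ [x^{11},a^{-1}x^3a]=1,\ \ u^2\sigma=1\,},
\]
where the words $\zeta,w,u,\sigma$ are constructed in Section \ref{sec:relations}. These words depend on $n$, and we make no claim about their length. The number of generators is optimal, and the number of relations is within one of optimal. We have not been able to decide whether two relations suffice (see Section \ref{sec:question}).

The argument applies to a larger class of simple groups. For each of them it determines the least number of relations up to an error of one (Theorem \ref{thm:general}). In particular, every finitely presented twisted Brin--Thompson group has a presentation with two generators and three relations.

\section{The main ingredient and an outline}

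Suppose that $r$ commutes with a subgroup $L$, that $r'$ commutes with a subgroup $L'$, and that $L$ and $L'$ generate the whole group. Then the single relation $rr'=1$ makes both $r$ and $r'$ central. Merging relations in this way, and removing the resulting centre with the Schur multiplier, is a familiar device for finite groups (see \cite{CR,GKKL}). The main point here is that, for $nV$, it can be iterated any number of times at no further cost.

Our first two relations force infinitely many commutations, by an induction modelled on the one for the two-relator presentation of Thompson's group $F$ \cite{CFP}. The third relation then splits into $u^2=1$ and $\sigma=1$, modulo the centre. The relation $u^2=1$ is used twice. First, it shows that two conjugates of a certain subgroup generate the group. This lets us split $\sigma$ into a full set of defining relators for a copy of $nV$ supported on a proper subset of $\mathfrak{C}^n$. Second, it supplies the Coxeter-type relations which recover the whole group from that copy.

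Section \ref{sec:subgroups} studies subgroups with prescribed support, Section \ref{sec:relations} constructs the generators and relations, and Section \ref{sec:presentations} shows that they give a presentation. From earlier work on $nV$ we need simplicity, finite presentability, and Li's theorem \cite{Li} that $nV$ is integrally acyclic (due to Szymik and Wahl \cite{SW} for $n=1$). Of the last we use only $H_2(nV;\mathbb{Z})=0$.

Maps act on the right, and $g^h=h^{-1}gh$.

\section{The subgroups $G(A)$}\label{sec:subgroups}

Let $G$ be a group of homeomorphisms of a Cantor space $X$. Call a homeomorphism between clopen subsets of $X$ \emph{admissible} if it agrees locally with elements of $G$. From now on we assume the following.
\begin{itemize}
\item[(A)] Every admissible homeomorphism $X\to X$ belongs to $G$.
\item[(B)] There is an admissible homeomorphism between any two non-empty clopen subsets of $X$.
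\item[(C)] $G$ is simple and finitely presented.
\end{itemize}
The group $nV$ acting on $\mathfrak{C}^n$ has these properties. Here (A) is its description by local prefix replacements, and (C) is contained in \cite{CFP,B3,HM}. For (B), write the two sets as finite disjoint unions of dyadic boxes, and halve boxes until the two numbers agree.

For a non-empty clopen set $A$, let $G(A)$ be the subgroup of $G$ fixing $X\setminus A$ pointwise. Conjugation by an admissible map $X \to A$ shows that $G(A)\cong G$.

\begin{defin}
A \emph{system of blocks} is a finite family of disjoint non-empty clopen sets, each with a chosen admissible identification with one of them. A permutation of the blocks then defines an element of $G$, which fixes every point outside the blocks. We use cycle notation for such elements.
\end{defin}

By (B), any finite family of disjoint non-empty clopen sets can be made into a system of blocks. The next lemma is standard (compare \cite[Lemma 5.2]{BEH}).

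\begin{lem}\label{lem:overlap}
If $A$ and $B$ are clopen and $A\cap B\ne\emptyset$, then $G(A\cup B)=\gen{G(A),G(B)}$.
\end{lem}

\begin{proof}
The simple group $G(A\cup B)$ is generated by its transpositions of pairs of blocks, since these form a conjugation-invariant set. After subdividing, it suffices to consider a transposition $(A'\ A'')$ in which each block lies in one of $A\setminus B$, $A\cap B$, $B\setminus A$. This belongs to $G(A)$ or $G(B)$ unless, up to order, $A'\subseteq A\setminus B$ and $A''\subseteq B\setminus A$. In that case take $C=A\cap B$ as a third block and write $(A'\ A'')=(A'\ C)(C\ A'')(A'\ C)$.
\end{proof}

\begin{lem}\label{lem:primes}
For every integer $N\ge1$, the group $G$ is generated by finitely many elements whose orders are distinct primes not dividing $N$.
\end{lem}

\begin{proof}
Let $c$ be a $3$-cycle of blocks which do not cover $X$. By (C), finitely many conjugates of $c$ generate $G$. Given odd primes $p$ and $q$, enlarge the system to $p+q-1$ blocks. The commutator of a $p$-cycle and a $q$-cycle with exactly one common point is a $3$-cycle, and all $3$-cycles are conjugate in a symmetric group. So $c$ is the commutator of an element of order $p$ and one of order $q$. Use a new pair of primes for each conjugate of $c$.
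\end{proof}

We now pack such a generating set into one element of finite order. The idea of doing this with disjoint supports comes from the two-generation theorems of \cite{BEH,BDHH}.

\begin{lem}\label{lem:companion}
Let $B_1,B_2$ be two blocks, with identification $\theta\colon B_1\to B_2$. Let $D\subseteq B_2$ be non-empty and clopen, and let $N\ge1$. There is an element $\beta\in G(B_1\cup D)$, of finite order prime to $N$, with the following property. If $s$ is any cycle of blocks which agrees with $\theta$ on $B_1$, and $S$ is the union of the blocks that it moves, then $\gen{s,\beta}=G(S)$.
\end{lem}

\begin{proof}
Take a generating set of $G$ as in Lemma \ref{lem:primes}, say with $r$ elements. Let $q\ge r+4$ be a further prime not dividing $N$. Partition $B_1$ into non-empty clopen sets $A_1,\dots,A_{q-1}$ so that $A_1,\dots,A_{r+2}\subseteq D\theta^{-1}$. Put $A_q=(A_{r+1}\cup A_{r+2})\theta$, make $A_1,\dots,A_q$ a system of blocks, and let $\alpha=(A_1\ A_2\ \cdots\ A_q)$.

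Transport the generating set to generators $g_1,\dots,g_r$ of $G(A_1)$. Let $\beta_i\in G(A_i\theta)$ correspond under $\theta$ to $g_i^{\alpha^{i-1}}\in G(A_i)$, and set $\beta=\alpha\beta_1\cdots\beta_r$. The factors have disjoint supports in $B_1\cup D$ and distinct prime orders, so each is a power of $\beta$.

The group $\Lambda=\gen{s,\beta}\le G(S)$ contains $\alpha$ and $\beta_i^{s^{-1}}=g_i^{\alpha^{i-1}}$. Hence it contains $G(A_1)$, then $G(A_q)$, and then $G(A_q)^{s^{-1}}=G(A_{r+1}\cup A_{r+2})$. Conjugating by powers of $\alpha$ and using Lemma \ref{lem:overlap} gives $G(B_1\cup A_q)\le\Lambda$. The translates of $B_1\cup A_q$ by powers of $s$ cover $S$, and consecutive translates meet because $A_q\subseteq B_1s$. By Lemma \ref{lem:overlap} again, $\Lambda=G(S)$.
\end{proof}

The last result of this section is the analogue of obtaining a symmetric group from a point stabilizer by adding one Coxeter generator. It is an instance of Brown's method \cite{Br}, applied to a complex of disjoint embeddings similar to those in \cite{SW}. We give a direct proof.

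\begin{prop}\label{prop:relative}
Let $B_0,B_1,B_2$ be blocks which do not cover $X$. Let $\pi\colon\Delta\to G$ be a homomorphism which maps a subgroup $H$ isomorphically onto $G(X\setminus B_0)$. Let $K\le H$ correspond to $G(X\setminus(B_0\cup B_1))$ and let $g\in H$ correspond to $(B_1\ B_2)$. Suppose that $t\in\Delta$ satisfies $\pi(t)=(B_0\ B_1)$ and
\[
\Delta=\gen{H,t},\qquad t^2=(gt)^3=1,\qquad [t,K]=1.
\]
Then $\pi$ is an isomorphism.
\end{prop}

\begin{proof}
Define a $2$-dimensional simplicial complex $\Omega$. Its vertices are the admissible maps from $B_0$ onto proper clopen subsets of $X$. Two or three vertices span a simplex if their images are pairwise disjoint and do not cover $X$. By (A) and (B), $G$ acts transitively on the ordered simplices of each dimension. The identifications $\varphi_i\colon B_0\to B_i$ span a triangle. The stabilizer of $\varphi_0$ is $\pi(H)$, and the stabilizer of $(\varphi_0,\varphi_1)$ is $\pi(K)$.

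We check that $\Omega$ is simply connected. Any two vertices $v,v'$ are joined by a path $v,s,s',v'$, where $s$ and $s'$ have small disjoint images lying outside those of $v$ and $v'$ respectively. Now let $(v_i)$ be a closed edge path, indexed cyclically. Choose points $p_i,p_i'$ outside the images of $v_i$ and $v_{i+1}$, and one more point $p_*$, all distinct. Choose vertices $s_i$ and $s_*$ whose images are disjoint neighbourhoods of $p_i$ and $p_*$ containing no $p'_j$, with the image of $s_i$ missing those of $v_i$ and $v_{i+1}$. Then
\[
\{v_i,v_{i+1},s_i\},\qquad \{v_{i+1},s_i,s_{i+1}\},\qquad \{s_i,s_{i+1},s_*\}
\]
are triangles, since all their images miss $p_i'$. These triangles fill the path.

Let $\Omega'$ be the graph with vertices the cosets $H\delta$ and edges $\{H\delta,Ht\delta\}$, for $\delta\in\Delta$. It is connected because $\Delta=\gen{H,t}$. Consider the equivariant map $f(H\delta)=\varphi_0\pi(\delta)$. As $t^2=1$, the neighbours of $H$ are the cosets $Hth$ with $h\in H$. Their images $\varphi_1\pi(h)$ are all the neighbours of $\varphi_0$. If $\varphi_1\pi(h)=\varphi_1\pi(h')$, then $h'h^{-1}\in K$, and so $Hth'=Hth$. Thus $f$ is a covering of the $1$-skeleton of $\Omega$.

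The vertices $Ht=Hgt$ and $Htg=Hgtg=Htgt$ are adjacent. So $H,Ht,Htg$ is a closed lift of the triangle $\varphi_0,\varphi_1,\varphi_2$. Translating it by $h\delta$, with $h\in H$, shows that every triangle at $f(H\delta)$ has a closed lift at $H\delta$. Hence $f$ extends to a connected covering of $\Omega$, and is therefore bijective. It follows that $\ker\pi$ fixes the vertex $H$, so $\ker \pi\le H$ and $\ker\pi=1$. Finally, $\pi(\Delta)$ is transitive on the vertices of $\Omega$ and contains the stabilizer of $\varphi_0$, so it equals $G$.
\end{proof}

\section{Relations in $nV$}\label{sec:relations}

We continue with any group $G$ satisfying (A)--(C). Letters with a bar denote elements of $G$.

\subsection{Generators}

Partition $X$ into five non-empty clopen sets $P,O,M,O',Q'$, and put $Q=M\cup O'\cup Q'$. By (A) and (B) there is $\bar a\in G$ with
\[
P\bar a=P\cup O\cup M,\qquad O\bar a=O',\qquad Q\bar a=Q'.
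\]
Write $P_j,O_j,Q_j$ for the images of $P,O,Q$ under $\bar a^j$. For every $j\in\mathbb{Z}$ these three sets partition $X$, and
\[
P_j\cup O_j\subsetneq P_{j+1},\qquad O_{j+1}\cup Q_{j+1}\subsetneq Q_j .
\]

Next we partition $X$ into twelve blocks.
\begin{itemize}
\item Put $B_0=P_0\cup O_0$ and $B_3=O_2$.
\item Choose disjoint non-empty clopen sets $B_4,\dots,B_8\subseteq O_3$ which do not cover $O_3$. Partition the rest of $Q_2$ into non-empty clopen sets $B_9,B_{10},B_{11}$.
\item The set $C=(B_4\cup\dots\cup B_8)\bar a^{-2}$ is a proper subset of $O_1$. Partition $O_1\setminus C$ into non-empty clopen sets $B_1$ and $D$.
\item Put $B_2=P_2\setminus(B_0\cup B_1)$. This set contains $D$.
\end{itemize}
Thus
\[
P_2=B_0\cup B_1\cup B_2,\qquad Q_0=B_1\cup\dots\cup B_{11},\qquad Q_2=B_4\cup\dots\cup B_{11}.
\]
Fix identifications of the blocks. Writing $i$ for $B_i$, define
\begin{align*}
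\bar z_2&=(0\ 1\ 2), & \bar y_0&=(1\ 2\ 5\ 3\ 6\ 9\ 7\ 10\ 8\ 11\ 4),\\
\bar c&=(4\ 5\ 6\ 7\ 8), & \bar\kappa&=(2\ 4)(3\ 5)(6\ 9)(7\ 10)(8\ 11),\\
\bar g&=(1\ 2), & \bar t&=(0\ 1).
\end{align*}
Multiplying from left to right, we find
\begin{equation}\label{eq:perms}
\bar z_2=\bar g\,\bar t,\qquad
\bar y_0\bar c^{-1}=(1\ 2\ 4)(3\ 5)(6\ 9)(7\ 10)(8\ 11)=\bar\kappa\,\bar g. \tag{$*$}
\end{equation}

Let $\bar\beta\in G(B_1\cup D)$ be given by Lemma \ref{lem:companion} with $N=3\cdot5\cdot11$, and put
\[
\bar\omega_1=\bar\beta\,\bar c^{\,\bar a^{-2}}\in G(O_1).
\]
The two factors have disjoint supports and coprime orders, so both are powers of $\bar\omega_1$. The order $m$ of $\bar\omega_1$ is prime to $33$. Define $\bar z_j,\bar\omega_j,\bar y_j$ for all $j\in\mathbb{Z}$ by requiring that conjugation by $\bar a$ raises subscripts by one. Then
\[
\bar z_j\in G(P_j),\qquad \bar\omega_j\in G(O_j),\qquad \bar y_j\in G(Q_j),
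\]
and $\bar c^{-1}=\bar\omega_3^{\,e}$ for some integer $e$.

Both $\bar z_2$ and $\bar y_0$ are cycles carrying $B_1$ to $B_2$. So Lemma \ref{lem:companion}, followed by conjugation by powers of $\bar a$, gives
\begin{equation}\label{eq:generation}
\gen{\bar z_{j+1},\bar\omega_j}=G(P_{j+1}),\qquad \gen{\bar y_j,\bar\omega_{j+1}}=G(Q_j). \tag{$**$}
\end{equation}

The elements $\bar z_0,\bar\omega_0,\bar y_0$ commute and have pairwise coprime orders $3,m,11$. Hence the cyclic group that they generate contains an element $\bar x$ with
\[
\bar x^{11m}=\bar z_0,\qquad \bar x^{33}=\bar\omega_0,\qquad \bar x^{3m}=\bar y_0 .
\]
Let $\Phi$ be the free group on $x$ and $a$, and define $\pi\colon\Phi\to G$ by $x\mapsto\bar x$ and $a\mapsto\bar a$. It is onto, by \eqref{eq:generation} and Lemma \ref{lem:overlap}. In $\Phi$ we set
\[
\xi_j=(x^{11})^{a^j},\qquad \eta_j=(x^3)^{a^j},
\]
\[
z_j=\xi_j^{\,m},\qquad \omega_j=\xi_j^{\,3}=\eta_j^{11},\qquad y_j=\eta_j^{\,m}.
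\]
Then $z_j,\omega_j,y_j$ map to $\bar z_j,\bar\omega_j,\bar y_j$. Moreover $\pi(\xi_j)\in G(P_j\cup O_j)$ and $\pi(\eta_j)\in G(O_j\cup Q_j)$.

\subsection{Relations involving the shift}

Choose $\bar w\in G(Q_0)$ which agrees with $\bar a$ on $O_1\cup Q_1$ and maps $M$ onto $Q_0\setminus(O_2\cup Q_2)$. Then $\bar a\bar w^{-1}\in G(P_1)$. By \eqref{eq:generation} there are words $\zeta\in\gen{z_1,\omega_0}$ and $w\in\gen{y_0,\omega_1}$ such that
\begin{equation}\label{rel:one}
a=\zeta w
\end{equation}
holds in $G$. Since $P_0\cup O_0$ and $O_1\cup Q_1$ are disjoint, the relation
\begin{equation}\label{rel:two}
[\xi_0,\eta_1]=1
\end{equation}
also holds in $G$.

\subsection{The relation involving a smaller copy of the group}

Put
\[
u=y_0\,\omega_3^{\,e}\,z_2 .
\]
By \eqref{eq:perms}, $\pi(u)=\bar\kappa\,\bar t$, which is an involution.

By \eqref{eq:generation}, the images of $y_0,\eta_1,\eta_2,\eta_3$ generate $G(Q_0)$. This group is finitely presented, so it has finitely many defining relators on these four generators. Let $r_1,\dots,r_k\in\Phi$ be the corresponding words in $y_0,\eta_1,\eta_2,\eta_3$. They lie in the subgroup
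\[
R=\gen{\eta_j : j\ge0}\le\Phi .
\]

We add one more word to control the abelianization. Let $\chi\colon\Phi\to\mathbb{Z}$ be the exponent sum of $x$. Then $\chi(R)= 3\mathbb{Z}$, while $\chi(u^2)=2(3m+33e+11m)$ is prime to $3$. As $G(Q_0)$ is perfect, there is $\rho\in R\cap\ker\pi$ which is $\eta_1$ times a product of commutators, so that $\chi(\rho)=3$. Choose a power $r_0$ of $\rho$ such that
\[
\chi(u^2)+\chi(r_0)+\chi(r_1)+\dots+\chi(r_k)=\pm1 .
\]

For $r,r'\in R$ define
\[
r\star r'=r^{a^3}\,(r')^{a^3y_0}.
\]
This lies in $R$, because $R^a\le R$ and $y_0\in R$. Finally put
\[
\sigma=\bigl(r_0\star(r_1\star(\cdots\star(r_{k-1}\star r_k)\cdots))\bigr)^{a^3}\in R^{a^3}.
\]
Since $\sigma$ is a product of conjugates of the $r_i$, one for each $i$, the relation
\begin{equation}\label{rel:three}
u^2\sigma=1
\end{equation}
holds in $G$, and $\chi(u^2\sigma)=\pm1$.

\section{Presentations for $nV$}\label{sec:presentations}

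Let $\Gamma$ be the group with generators $x,a$ and relations \eqref{rel:one}, \eqref{rel:two}, \eqref{rel:three}. We keep the same names for elements and subgroups of $\Phi$ and for their images in quotients of $\Phi$. The map $\pi$ induces a surjection $\Gamma\to G$. Put
\[
L=\gen{\xi_i : i\le3}.
\]

\begin{lem}\label{lem:commute}
In $\Gamma$, the elements $\xi_i$ and $\eta_j$ commute whenever $i\le j$. In particular $L$ commutes with $R^{a^3}$.
\end{lem}

\begin{proof}
Conjugating by powers of $a$, we may take $i=0$. The case $j=0$ concerns two powers of $x$, and the case $j=1$ is \eqref{rel:two}. Thus $\xi_0$ commutes with $w\in\gen{\eta_0,\eta_1}$.

Suppose that $j\ge1$ and that $\eta_{j-1}$ and $\eta_j$ commute with $\xi_0$. Then $\eta_j$ commutes with both $\xi_0$ and $\xi_1$, and hence with $\zeta$. By \eqref{rel:one},
\[
\eta_{j+1}=\eta_j^{\,a}=\eta_j^{\,\zeta w}=\eta_j^{\,w},
\]
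which commutes with $\xi_0$.
\end{proof}

\begin{lem}\label{lem:perfect}
The group $\Gamma$ is perfect and is generated by $L$ and $y_0$.
\end{lem}

\begin{proof}
The words $\zeta,w,u,\sigma$ are products of conjugates of powers of $x$. In the abelianization, \eqref{rel:three} therefore kills $x$, and then \eqref{rel:one} kills $a$.

The subgroup $\gen{L,y_0}$ contains $z_1,\omega_0,y_0,\omega_1$, so it contains $a$ by \eqref{rel:one}. It contains $x^{11}$ and $x^{3m}$, so it contains $x$.
\end{proof}

Let $\Delta=\Gamma/Z(\Gamma)$. Gr\"un's lemma says that the quotient of a perfect group by its centre has trivial centre, so $Z(\Delta)=1$. Since $Z(G)=1$, the map $\pi$ factors through $\Delta$. We now take relation \eqref{rel:three} apart.

\begin{lem}\label{lem:split}
In $\Delta$ we have $u^2=\sigma=1$. Moreover $\Delta=\gen{L,L^{y_0}}$.
\end{lem}

\begin{proof}
Write $u=y_0\ell$, where $\ell=\omega_3^{\,e}z_2\in L$. By Lemma \ref{lem:perfect}, $\Delta=\gen{L,u}$. The element $\sigma=u^{-2}$ commutes with $u$, and it commutes with $L$ by Lemma \ref{lem:commute}. So it is central in $\Delta$, and hence trivial.

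Now $1=u^2=y_0^2\,\ell^{y_0}\ell$ shows that $y_0^2\in\gen{L,L^{y_0}}$. Also $y_0^{11}=x^{33m}=\xi_0^{3m}\in L$. Therefore $y_0\in\gen{L,L^{y_0}}$, and Lemma \ref{lem:perfect} finishes the proof.
\end{proof}

\begin{lem}\label{lem:copy}
The subgroup $H=\gen{y_0,\eta_1,\eta_2,\eta_3}$ of $\Delta$ is mapped isomorphically onto $G(Q_0)$ by $\pi$.
\end{lem}

\begin{proof}
Suppose that $r,r'\in R$ and that $r\star r'=1$ in $\Delta$. By Lemma \ref{lem:commute}, $r^{a^3}$ commutes with $L$, and its inverse $(r')^{a^3y_0}$ commutes with $L^{y_0}$. By Lemma \ref{lem:split} this element is central, and hence trivial. So $r=r'=1$ in $\Delta$.

Applying this repeatedly to $\sigma=1$ gives $r_0=r_1=\dots=r_k=1$. Thus the generators of $H$ satisfy the defining relations of $G(Q_0)$.
\end{proof}

\begin{prop}\label{prop:iso}
The map $\pi\colon\Delta\to G$ is an isomorphism.
\end{prop}

\begin{proof}
We verify the hypotheses of Proposition \ref{prop:relative}, noting that $Q_0=X\setminus B_0$. For a non-empty clopen set $A\subseteq Q_0$, let $H(A)\le H$ correspond to $G(A)$. Let $g,\kappa\in H$ be the involutions corresponding to $\bar g,\bar\kappa$, and put
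\[
t=gz_2 .
\]
By \eqref{eq:perms}, $\pi(t)=(B_0\ B_1)$.

Conjugating \eqref{rel:one} by $a$ expresses $a$ as a word in $z_2,\omega_1,y_1,\omega_2$. The last three lie in $H$, so $a\in\gen{H,t}$. This subgroup also contains $z_2$ and $\eta_2$, which are coprime powers of $x^{a^2}$. Hence $\Delta=\gen{H,t}$.

By Lemma \ref{lem:copy}, $x^{33m}=y_0^{11}=1$. Therefore $(gt)^3=z_2^3=1$.

The element $y_0\omega_3^{\,e}$ lies in $H$, so \eqref{eq:perms} and Lemma \ref{lem:copy} give $y_0\omega_3^{\,e}=\kappa g$. Hence $u=\kappa t$, and the relation $u^2=1$ becomes
\[
t^\kappa=t^{-1}.
\]
By \eqref{eq:generation} and Lemma \ref{lem:copy}, $H(Q_2)=\gen{y_2,\omega_3}$. This subgroup commutes with $z_2$ by Lemma \ref{lem:commute}. It commutes with $g$ because $\bar g$ is supported outside $Q_2$. So $t$ centralizes $H(Q_2)$. Conjugating by $\kappa$, we see that $t^{-1}$, and hence $t$, also centralizes $H(Q_2\bar\kappa)$. The sets
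\[
Q_2=B_4\cup\dots\cup B_{11},\qquad Q_2\bar\kappa=B_2\cup B_3\cup B_6\cup\dots\cup B_{11}
\]
meet, and their union is $X\setminus(B_0\cup B_1)$. By Lemma \ref{lem:overlap}, $t$ centralizes $K=H(X\setminus(B_0\cup B_1))$.

Finally $\kappa\in K$, so $t=t^\kappa=t^{-1}$ and $t^2=1$. Proposition \ref{prop:relative} now applies.
\end{proof}

\begin{thm}\label{thm:general}
Let $G$ satisfy {\rm(A)--(C)}, and let $h$ be the least number of generators of $H_2(G;\mathbb{Z})$. Then $G$ has a presentation with two generators and $h+3$ relations. Every finite presentation of $G$ has at least two generators and at least $h+2$ relations. If $h=0$, then $G\cong\Gamma$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:iso}, the kernel of $\Gamma\to G$ is $Z(\Gamma)$. The five-term exact sequence of this central extension contains
\[
H_2(G;\mathbb{Z})\longrightarrow Z(\Gamma)\longrightarrow H_1(\Gamma;\mathbb{Z})=0 .
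\]
So $Z(\Gamma)$ is generated by $h$ elements, and adding these as relators gives a presentation of $G$.

Conversely, consider a presentation of $G$ with $d$ generators and $r$ relations. Since $G$ is not cyclic, $d\ge2$. Since $G$ is perfect, the second homology of the presentation complex is free abelian of rank $r-d$. It maps onto $H_2(G;\mathbb{Z})$, so $r\ge d+h\ge h+2$.
\end{proof}

For $G=nV$ we have $h=0$ by \cite{Li}. This proves our main result.

\begin{thm}\label{thm:main}
For every $n\ge1$, the group $nV$ is presented by the two generators $x,a$ and the three relations
\[
a=\zeta w,\qquad [x^{11},a^{-1}x^3a]=1,\qquad u^2\sigma=1
\]
of Section \ref{sec:relations}. No presentation of $nV$ has fewer than two generators or fewer than two relations.
\end{thm}

\section{Twisted Brin--Thompson groups}

Let a group $T$ act faithfully on a non-empty countable set $S$. The twisted Brin--Thompson group $SV_T$ of Belk and Zaremsky \cite{BZ} consists of the homeomorphisms of $\mathfrak{C}^S$ which are locally composites of prefix replacements in finitely many coordinates and coordinate permutations from $T$. It satisfies (A) and (B) for the same reasons as $nV$. It is simple \cite[Theorem 3.4]{BZ}, and Palmer and Wu \cite{PW} proved that it is integrally acyclic. So Theorem \ref{thm:general} applies with $h=0$ whenever $SV_T$ is finitely presented.

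\begin{cor}
Every finitely presented twisted Brin--Thompson group has a presentation with two generators and three relations.
\end{cor}

\begin{rem}
Belk, Bleak, Matucci and Zaremsky \cite{BBMZ} embed every hyperbolic group in a finitely presented twisted Brin--Thompson group. Hence every hyperbolic group embeds in a simple group with two generators and three relations.
\end{rem}

\section{The remaining relation}\label{sec:question}

By Theorem \ref{thm:main}, the least number of relations of $nV$ is $2$ or $3$. Likewise its deficiency, the largest value of the number of generators minus the number of relations, is $0$ or $-1$.

\begin{quest}
Does $nV$ have a presentation with two generators and two relations?
\end{quest}

We do not know the answer for any $n$. Relations \eqref{rel:one} and \eqref{rel:three} already define a perfect group, so the natural relation to remove is the commutator \eqref{rel:two}. However, it starts the induction in Lemma \ref{lem:commute}, and every splitting of relations above depends on that lemma. Our method therefore does not absorb it into the other two.

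\end{document}
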